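\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\begin{document}

\title{Generic Newton polygons for twisted sums and polynomials $P(x^d)$: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Twisted exponential sums, generic Newton polygon, Hasse polynomial}
\subjclass[2020]{11T23, 11L03, 14G15}

\begin{abstract}
Blache and F\'erard found the generic Newton polygon, and the locus where it is attained, for the exponential sums of a polynomial $P$ of degree $e$ twisted by a character of order dividing $d$, and for the sums of $P(x^d)$, in characteristic $p\geq 2de$. We give a short proof of their theorems, valid for every $p>2e$ prime to $d$. For each vertex of the polygon we rescale the monomial basis so that the vertex can be read from the divisibility of the rows of Dwork's matrices. The proof needs no cohomology and no minimisation over permutations.
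\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix a finite field $k=\F_q$ with $q=p^m$, and write $k_r$ for its extension of degree $r$. We view these fields inside the residue field of $\C_p$, and denote by $\widehat{x}$ the Teichm\"uller lift of $x$. Choose a non trivial character $\Psi:\F_p\to\C_p^\times$. For a divisor $d$ of $q-1$, put $\chi(x):=\widehat{x}^{(q-1)/d}$. Given $0\leq\kappa\leq d-1$ and a polynomial $P=a_eX^e+\dots+a_1X\in k[X]$ of degree $e$ prime to $p$, we consider
$$S_r(P,\chi^\kappa):=\sum_{x\in k_r}\Psi\left(\Tr_{k_r/\F_p}P(x)\right)\chi^\kappa(N_{k_r/k}x),\qquad
L(P,\chi^\kappa;T):=\exp\sum_{r\geq1}S_r(P,\chi^\kappa)\frac{T^r}{r}.$$
Here $\chi^\kappa(0):=\delta$, where $\delta:=1$ if $\kappa=0$ and $\delta:=0$ otherwise. When $\kappa=0$ we also write $L(P;T)$. By Weil's theorem \cite{we}, $L(P,\chi^\kappa;T)$ is a polynomial of degree $e-\delta$ whose reciprocal roots have complex absolute value $q^{1/2}$. Let $NP_q(P,\chi^\kappa)$ be its Newton polygon for the valuation with $v_q(q)=1$. A constant term in $P$ would multiply the reciprocal roots by a root of unity, and would not change this polygon.

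\medskip

Adolphson and Sperber \cite{as1}, \cite{as2} bounded $NP_q(P,\chi^\kappa)$ from below by what is now called the Hodge-Stickelberger polygon. In general no polynomial attains that bound, and one looks for the {\it generic Newton polygon}, the lowest one that does occur. For $\kappa=0$ it was found by Zhu \cite{zhu} for large $p$, and by Blache and F\'erard \cite{bf1} for $p\geq3e$. In \cite{bf2}, Theorem 3.1, the latter authors treat $\kappa\neq0$ for $p\geq 2de$. They give the generic polygon, and a non zero {\it Hasse polynomial} in the $a_i$ which vanishes precisely when the generic polygon is missed. In \cite{bf2}, Theorem 4.1, they deduce the analogous result for $L(P(x^d);T)$. We prove both theorems here, with the same polygons and the same Hasse polynomials, assuming only that $p>2e$ and $p\nmid d$.

\medskip

The difficulty is to find the dominant part of each coefficient of the $L$-function. The proof in \cite{bf2} estimates the matrix of Frobenius on $p$-adic cohomology. It then refers to the arguments of \cite{bf1} for the minors, for the passage from $p$ to $q$, and for the non vanishing of the Hasse polynomial. Blache, F\'erard and Zhu \cite{bfz} work directly with Dwork's infinite matrices, for $p$ large enough. So do Liu and Niu \cite{ln}, who obtain the generic polygon for the more general twisted $T$-adic sums, under a lower bound on $p$ lying between $3e$ and $4e$. Recently Moore and Zhu \cite{mz} have treated untwisted Laurent polynomials, when $p$ exceeds twice the least common multiple of the pole orders. In \cite{bf1}, \cite{ln} and \cite{mz} the determinants are expanded, and sums of the shape $\sum_i\lceil(pi-\sigma(i))/e\rceil$ are minimised over index sets and permutations. This is done by counting in \cite{bf1} and \cite{ln}, and by repeatedly modifying cycles in \cite{mz}. One then has to find, among the terms coming from the minimising permutations, a monomial that does not cancel.

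\medskip

Our method avoids this minimisation. In Dwork's theory one usually works in the basis $\pi^{j/e}X^j$, where $\pi$ is a uniformiser of $\Q_p(\zeta_p)$; the divisibility of the rows then gives only the Hodge-Stickelberger bound. To study the coefficient of $T^n$ we use instead the basis
$$\pi^{\lceil (j-n)/e\rceil}X^j,\qquad j\geq1,$$
which depends on $n$. By the inequality $\lceil x\rceil+\lceil y\rceil\geq\lceil x+y\rceil$, the rows are now divisible by strictly increasing powers of $\pi$, and the first $n$ exponents add up to the exact generic value. Hence the leading $n\times n$ minor dominates all the others. Its principal part is a determinant, which is seen to be non zero by removing one row and one column at a time.

\medskip

This choice of basis (Lemma 2.1) and this induction (Lemma 3.1) are what we believe to be new. The splitting function and the trace formula are due to Dwork \cite{dw1}, \cite{dw2}, and their factorisation along the digits of the character is used in \cite{bf2} and \cite{bfz}. Bounding minors by rows is the classical way to place a Newton polygon above a Hodge polygon (\cite{dw2}, \cite{ka}), and expansions of Cauchy-Binet type occur in \cite{bfz} and \cite{mz}. Further credits are given in the text. Apart from textbook facts, the only results we use without proof are Weil's theorem, as stated above, and the integrality of the Artin-Hasse series.

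\medskip

Section 1 proves the trace formula in terms of finite matrices. Section 2 contains the change of basis, and the resulting congruence for the coefficients of the $L$-function. The theorem on twisted sums is proved in section 3, and the one on $P(x^d)$ in section 4. {\it We assume $p>2e$ throughout}, and we write $\{f\}_u$ for the coefficient of degree $u$ of a power series $f$; it is zero for $u<0$.

\section{The $p$-adic trace formula.}

In this section we relate the $L$-function to characteristic polynomials of finite matrices. The material is classical, and we include the short proofs.

\subsection{The splitting function.} Let $\zeta:=\Psi(1)$, and let $\cO$ be the ring of integers of the field generated over $\Q_p$ by $\zeta$ and the lifts of the elements of $k$. The Artin-Hasse series $E(Z):=\exp\sum_{i\geq0}Z^{p^i}/p^i$ lies in $1+Z+Z^2\Z_p[[Z]]$ (\cite{ko}, Chapter IV). Thus $E-1$ is invertible for composition over $\Z_p$, and there is a uniformiser $\pi$ of $\cO$ with $E(\pi)=\zeta$. We normalise the valuation by $v(\pi)=1$, so that $v(q)=m(p-1)$. For $s\geq0$ set
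$$G^{(s)}(X):=\prod_{i=1}^eE\big(\pi\widehat{a}_i^{\,p^s}X^i\big),\qquad h^{(s)}_u:=\{G^{(s)}\}_u\quad(u\in\Z).$$

\medskip

{\bf Lemma 1.1.} {\it i) We have $v(h_u^{(s)})\geq\lceil u/e\rceil$. If $0\leq\nu\leq\lceil u/e\rceil$ and $\nu<p$, the image of $\pi^{-\nu}h_u^{(s)}$ in $k$ is $(\{P^\nu\}_u)^{p^s}/\nu!$.

ii) For $x\in k_r$ we have $\Psi(\Tr_{k_r/\F_p}P(x))=\prod_{s=0}^{mr-1}G^{(s)}(\widehat{x}^{\,p^s})$.}

\medskip

{\it Proof.} Expand the product defining $G^{(s)}$ in powers of $\pi$. The coefficient of $\pi^\nu$ is a polynomial over $\cO$ of degree at most $e\nu$. For $\nu<p$ it equals $(\sum_i\widehat{a}_i^{\,p^s}X^i)^\nu/\nu!$, because $E(Z)\equiv\exp Z$ modulo $Z^p$. This gives {\it i)}.

For $y\in k_r$, the sum $t:=\sum_{s<mr}\widehat{y}^{\,p^s}$ lies in $\Z_p$ and lifts the trace of $y$. Taking logarithms shows that $\prod_{s<mr}E(\widehat{y}^{\,p^s}Z)=E(Z)^t$. Put $Z=\pi$ and $y=a_ix^i$, and multiply over $i$ to get {\it ii)}. \qed

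\subsection{The matrices $A^{(s)}$.} For $s\geq0$, define $\kappa_s\in\{0,\dots,d-1\}$ by $p^s\kappa_s\equiv\kappa\pmod d$, and put
$$K_s:=\frac{p\kappa_{s+1}-\kappa_s}{d}\in\{0,\dots,p-1\}.$$
Both sequences have period $\ell$, the size of the orbit of $\kappa$ under multiplication by $p$ in $\Z/d\Z$, and $\ell$ divides $m$. By telescoping, $\sum_{s<mr}p^sK_s=(q^r-1)\kappa/d$. In particular the $K_s$ all vanish if and only if $\kappa=0$. For an integer $N\geq e$, set
$$A^{(s)}:=\big(h^{(s)}_{pi-K_s-j}\big)_{1\leq i,j\leq N},\qquad A:=A^{(m-1)}\cdots A^{(0)}.$$

\medskip

{\bf Lemma 1.2.} {\it As $N\to\infty$, the polynomial $\det(1-TA)$ converges coefficientwise to a series $C(T)\in1+T\cO[[T]]$, and}
$$L(P,\chi^\kappa;T)=\frac{C(T)}{(1-qT)^\delta\,C(qT)}.$$

\medskip

{\it Proof.} Fix $r$, and let $H(X):=\prod_{s<mr}X^{p^sK_s}G^{(s)}(X^{p^s})$. By Lemma 1.1, $H(\widehat{x})$ is the term of index $x$ in $S_r(P,\chi^\kappa)$. Summing over $0$ and the $(q^r-1)$-th roots of unity gives
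$$S_r(P,\chi^\kappa)=\delta q^r+(q^r-1)\tau_r,\qquad\text{where }\tau_r:=\sum_{i\geq1}\{H\}_{(q^r-1)i}.$$
Now $\tau_r$ is the convergent sum of the products $\prod_{s<mr}h^{(s)}_{u_s}$ over the integer solutions of
$$i_0+\sum_{s<mr}p^s(K_s+u_s)=p^{mr}i_0,\qquad i_0\geq1,\quad u_s\geq0.$$
For such a solution, the carries defined by $pi_{s+1}=i_s+K_s+u_s$ are positive integers, and $i_{mr}=i_0$. Conversely these relations imply the equation. Therefore
$$\tau_r=\sum_{i_0,\dots,i_{mr-1}\geq1}\ \prod_{s<mr}h^{(s)}_{pi_{s+1}-K_s-i_s}=\lim_{N\to\infty}\Tr(A^r)\qquad(i_{mr}:=i_0).$$
So $\det(1-TA)=\exp(-\sum_r\Tr(A^r)T^r/r)$ tends to $C(T):=\exp(-\sum_r\tau_rT^r/r)$, and the formula follows from the expression for $S_r(P,\chi^\kappa)$. \qed

\section{Principal parts of the coefficients of the $L$-function.}

We now compute the coefficient of $T^n$ to first order, in a basis adapted to $n$. For $i,j\geq1$ we put
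$$\nu^{(s)}_{i,j}:=\ceil{\frac{pi-K_s-j}{e}}.$$
When $1\leq i\leq n\leq e$ we have $-e<pi-K_s-n\leq(p-1)e$, hence
\begin{equation}\label{range}
0\leq\nu^{(s)}_{i,n}\leq p-1.
\end{equation}

\subsection{The rescaled matrices and their rows.} Fix $1\leq n\leq e$, and set
$$t_j:=\ceil{\frac{j-n}{e}},\qquad B^{(s)}:=\big(\pi^{t_j-t_i}h^{(s)}_{pi-K_s-j}\big)_{1\leq i,j\leq N}.$$
All the $A^{(s)}$ have been conjugated by the same diagonal matrix, so $B^{(m-1)}\cdots B^{(0)}$ is conjugate to $A$. Since $n\leq e$, we have $t_1=\dots=t_n=0$.

\medskip

{\bf Lemma 2.1.} {\it The $i$-th row of $B^{(s)}$ is divisible by $\pi^{w_i}$, where $w_i:=\nu^{(s)}_{i,n}-t_i$, and the sequence $(w_i)$ is strictly increasing.}

\medskip

{\it Proof.} By Lemma 1.1, the entry $(i,j)$ has valuation at least
$$\ceil{\frac{pi-K_s-j}{e}}+\ceil{\frac{j-n}{e}}-t_i\ \geq\ \ceil{\frac{pi-K_s-n}{e}}-t_i=w_i.$$
When $i$ increases by one, $\nu^{(s)}_{i,n}$ increases by at least two, since $p>2e$, while $t_i$ increases by at most one. \qed

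\subsection{The congruence.} We give names to the sum of the first $n$ exponents, and to the determinant that will come from the leading minor.

\medskip

{\bf Definition 2.1.} {\it Let $\cP:=X_eX^e+\dots+X_1X$, with indeterminate coefficients. Set $Y_0^{(s)}:=0$ and, for $1\leq n\leq e$,
$$Y_n^{(s)}:=\sum_{i=1}^n\nu^{(s)}_{i,n},\qquad
D_n^{(s)}:=\det\Big(\big\{\cP^{\nu^{(s)}_{i,n}}\big\}_{pi-K_s-j}\Big)_{1\leq i,j\leq n}\in\F_p[X_1,\dots,X_e].$$
Finally put $y_n:=\sum_{s=0}^{m-1}Y_n^{(s)}$.}

\medskip

Up to notation, this expression for $Y_n^{(s)}$ and the formula for its increments below appear in \cite{ln}. Convexity is deduced in the same way in \cite{mz}, Section 2.2, for untwisted sums.

\medskip

{\bf Lemma 2.2.} {\it The differences $y_n-y_{n-1}$, $1\leq n\leq e$, are strictly increasing. For $n\leq e-\delta$ they are less than $v(q)$.}

\medskip

{\it Proof.} For $i<n$, the difference $\nu^{(s)}_{i,n-1}-\nu^{(s)}_{i,n}$ is $1$ if $e$ divides $pi-K_s-n$, and $0$ otherwise. As $p$ is prime to $e$, the number $\epsilon_n$ of indices $1\leq i<n$ of the first kind is $0$ or $1$, and
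$$Y_n^{(s)}-Y_{n-1}^{(s)}=\ceil{\frac{(p-1)n-K_s}{e}}-\epsilon_n.$$
The first term grows by at least two at each step, which proves the first assertion. We have $\epsilon_e=1$ exactly when $e\nmid K_s$, so $Y_e^{(s)}-Y_{e-1}^{(s)}=p-1-\lceil K_s/e\rceil$. Hence $y_e-y_{e-1}\leq m(p-1)=v(q)$, strictly if $\kappa\neq0$. The second assertion follows. \qed

\medskip

{\bf Proposition 2.1.} {\it Write $L(P,\chi^\kappa;T)=\sum_nM_nT^n$. For $1\leq n\leq e-\delta$ we have $v(M_n)\geq y_n$, and the image of $\pi^{-y_n}M_n$ in $k$ is}
$$(-1)^n\prod_{s=0}^{m-1}\frac{D_n^{(s)}(a_1,\dots,a_e)^{p^s}}{\nu^{(s)}_{1,n}!\cdots\nu^{(s)}_{n,n}!}.$$

\medskip

{\it Proof.} By the Cauchy-Binet formula, the coefficient of $T^n$ in $\det(1-TA)$ is
$$(-1)^n\sum_{I_0,\dots,I_{m-1}}\ \prod_{s=0}^{m-1}\det B^{(s)}[I_{s+1},I_s]\qquad(I_m:=I_0).$$
Here the $I_s$ run over the subsets of $\{1,\dots,N\}$ with $n$ elements, and $B[I,J]$ is the submatrix with rows $I$ and columns $J$. By Lemma 2.1,
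$$v\big(\det B^{(s)}[I,J]\big)\geq\sum_{i\in I}w_i\geq w_1+\dots+w_n=Y_n^{(s)},$$
and the second inequality is strict unless $I=\{1,\dots,n\}$. Modulo $\pi^{y_n+1}$, only the term with every $I_s=\{1,\dots,n\}$ remains. In that term, the $s$-th matrix has entries $h^{(s)}_{pi-K_s-j}$. Divide its $i$-th row by $\pi^{\nu}$, where $\nu=\nu^{(s)}_{i,n}$. By (\ref{range}) and Lemma 1.1, the entries of this row then reduce to $(\{P^\nu\}_{pi-K_s-j})^{p^s}/\nu!$. Letting $N\to\infty$, we obtain the proposition with $C_n:=\{C\}_n$ in place of $M_n$.

By Lemma 1.2, $L(P,\chi^\kappa;T)=C(T)R(qT)$ for some $R\in1+T\cO[[T]]$. Thus $M_n-C_n$ is an $\cO$-linear combination of the $q^iC_{n-i}$, $1\leq i\leq n$. Each of these has valuation at least $iv(q)+y_{n-i}$, which exceeds $y_n$ by Lemma 2.2. \qed

\section{Newton polygons for twisted sums.}

To turn Proposition 2.1 into a statement about generic polynomials, it remains to see that the $D_n^{(s)}$ are non zero. We first define the objects that appear in the theorem.

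\medskip

{\bf Definition 3.1.} {\it i) The {\rm generic Newton polygon} $GNP(d,e,p,\kappa)$ joins the points
$$\Big(n,\frac{y_n}{v(q)}\Big)=\Big(n,\frac{1}{(p-1)\ell}\sum_{s=0}^{\ell-1}Y_n^{(s)}\Big),\qquad0\leq n\leq e-\delta.$$

ii) The {\rm Hasse polynomial} is $P_{d,e,p,\kappa}:=\prod_{n=1}^{e-\delta}\prod_{s=0}^{\ell-1}D_n^{(s)}$.

iii) Let $\mu_\kappa:=\frac{1}{d\ell}\sum_{s=0}^{\ell-1}\kappa_s$. The {\rm Hodge-Stickelberger polygon} $HS(d,e,p,\kappa)$ starts at the origin, and has segments of length one and slopes $(n-\mu_\kappa)/e$, $1\leq n\leq e-\delta$.}

\medskip

None of these depends on $q$. They depend on $\kappa$ only through its orbit, since moving $\kappa$ in its orbit shifts the periodic sequences $(\kappa_s)$ and $(K_s)$.

For fixed $s$ and $1\leq n\leq e$, we shall use the integers
$$\rho_i:=pi-K_s-e\nu^{(s)}_{i,n},\qquad1\leq i\leq n.$$
Thus $\rho_i$ is the representative of $pi-K_s$ modulo $e$ in the interval $(n-e,n]$. The $\rho_i$ are distinct, because $p$ is prime to $e$.

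\medskip

{\bf Lemma 3.1.} {\it For all $s$ and $1\leq n\leq e$, the polynomial $D_n^{(s)}(X_1,\dots,X_{e-1},1)$ is non zero.}

\medskip

{\it Proof.} Put $X_e=1$ and $b_u:=X_{e-u}$, and let $Q(Z):=Z^e\cP(1/Z)=1+b_1Z+\dots+b_{e-1}Z^{e-1}$. With $\nu_i:=\nu^{(s)}_{i,n}$, our polynomial is
$$\Delta=\det\big(\{Q^{\nu_i}\}_{j-\rho_i}\big)_{1\leq i,j\leq n}.$$
If $\rho_i\leq0$, then $e\nu_i\geq pi-K_s>0$, so $p\nmid\nu_i$ by (\ref{range}). We show by induction on $n$ that $\Delta\neq0$ for {\it any} distinct integers $\rho_i\in(n-e,n]$ and {\it any} integers $\nu_i\geq0$ such that $p\nmid\nu_i$ whenever $\rho_i\leq0$. For $n=0$ we have $\Delta=1$. For $n\geq1$, let $\Delta_i$ be the minor obtained by deleting row $i$ and the last column.

Suppose that some $\rho_i$ equals $n$. Then row $i$ is $(0,\dots,0,1)$, and $\Delta=\pm\Delta_i$.

Otherwise the $\rho$'s are $n$ distinct integers less than $n$, so the least of them, say $\rho_i$, is at most $0$. Then $p\nmid\nu_i$, and $u:=n-\rho_i$ lies between $1$ and $e-1$. The entry $(i,n)$ is $\nu_ib_u$ plus a polynomial in $b_1,\dots,b_{u-1}$. Every other entry is a coefficient of degree less than $u$ in a power of $Q$, so it does not involve $b_u$. Hence the coefficient of $b_u$ in $\Delta$ is $\pm\nu_i\Delta_i$.

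In both cases the remaining $\rho$'s lie in $(n-1-e,n-1]$, so $\Delta_i\neq0$ by induction, and $\Delta\neq 0$. \qed

\medskip

The linear term $\nu_ib_u$ is also the starting point of the argument in \cite{bf1}, Lemma 4.1.

\medskip

{\bf Remark 3.1.} Our definitions agree with those of \cite{bf2}, and of \cite{bf1} when $\kappa=0$. In these papers $Y_n^{(s)}$ is defined as the minimum of $\sum_i\nu^{(s)}_{i,\sigma(i)}$ over the permutations $\sigma$ of $\{1,\dots,n\}$, and the corresponding factor of the Hasse polynomial is
$$\sum_{\sigma\text{ minimising}}\operatorname{sgn}(\sigma)\prod_{i=1}^n\big\{\cP^{\nu^{(s)}_{i,\sigma(i)}}\big\}_{pi-K_s-\sigma(i)}.$$
For $j\leq n$ we have $\nu^{(s)}_{i,j}\geq\nu^{(s)}_{i,n}$, and when this inequality is strict the entry $(i,j)$ in $D_n^{(s)}$ vanishes for reasons of degree. Since $D_n^{(s)}\neq0$, some $\sigma$ satisfies $\nu^{(s)}_{i,\sigma(i)}=\nu^{(s)}_{i,n}$ for all $i$. So the minimum is our $Y_n^{(s)}$, the minimising permutations are those satisfying these equalities, and the sum above is the expansion of $D_n^{(s)}$.

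\medskip

The $\rho_i$ also give the comparison between the two polygons.

\medskip

{\bf Proposition 3.1.} {\it The polygon $GNP(d,e,p,\kappa)$ lies on or above $HS(d,e,p,\kappa)$. If $p\equiv1\pmod{de}$, they are equal and $P_{d,e,p,\kappa}$ is a power of $X_e$.}

\medskip

{\it Proof.} The $\rho_i$ are distinct and at most $n$, so $\sum\rho_i\leq\sum i$, and
$$eY_n^{(s)}=\sum_{i=1}^n(pi-K_s-\rho_i)\geq\sum_{i=1}^n\big((p-1)i-K_s\big).$$
The mean of the $K_s$ over a period is $(p-1)\mu_\kappa$, whence the first assertion. If $p\equiv1\pmod{de}$, then $e$ divides $K_s=(p-1)\kappa/d$. So $\rho_i=i$, and equality holds. The matrix defining $D_n^{(s)}$ is then triangular, with powers of $X_e$ on the diagonal. \qed

\medskip

{\bf Theorem 3.1.} {\it Let $p>2e$, $d\mid q-1$ and $0\leq\kappa\leq d-1$. For every $P\in k[X]$ of degree $e$, the polygon $NP_q(P,\chi^\kappa)$ lies on or above $GNP(d,e,p,\kappa)$, and
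$$NP_q(P,\chi^\kappa)=GNP(d,e,p,\kappa)\iff P_{d,e,p,\kappa}(a_1,\dots,a_e)\neq0.$$
For monic $P$, this condition defines a Zariski dense open subset of $\A^{e-1}_{\overline{\F}_p}$. Moreover $NP_q(P,\chi^\kappa)$ lies on or above $HS(d,e,p,\kappa)$, with equality for every $P$ when $p\equiv1\pmod{de}$.}

\medskip

{\it Proof.} By Lemma 2.2 the polygon $GNP(d,e,p,\kappa)$ is convex, and each point in its definition is a vertex. As $v(M_n)\geq y_n$, it lies on or below $NP_q(P,\chi^\kappa)$, with equality if and only if $v(M_n)=y_n$ for $1\leq n\leq e-\delta$. By Proposition 2.1, this means that no factor of $P_{d,e,p,\kappa}$ vanishes at $(a_1,\dots,a_e)$. Density follows from Lemma 3.1, and the last assertion from Proposition 3.1. \qed

\section{The case of polynomials $P(x^d)$.}

Here $d$ is any positive integer prime to $p$, and $NP_q(P(x^d))$ is the $q$-adic Newton polygon of $L(P(x^d);T)$. We deduce its description from Theorem 3.1.

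\subsection{Factorisation of the $L$-function.} Replacing $k$ by $k_r$ raises both $q$ and the reciprocal roots to the $r$-th power, and leaves $NP_q(P(x^d))$ unchanged. We may therefore assume that $d\mid q-1$. Each $y\in k_r$ then has exactly $\sum_{\kappa=0}^{d-1}\chi^\kappa(N_{k_r/k}y)$ preimages in $k_r$ under $x\mapsto x^d$, and so
\begin{equation}\label{fact}
L(P(x^d);T)=\prod_{\kappa=0}^{d-1}L(P,\chi^\kappa;T).
\end{equation}
For the factor $\kappa=0$, the Hasse polynomial used in \cite{bf1} and \cite{bf2} is the shorter product $P_{e,p}:=\prod_{1\leq n\leq e/2}D_n^{(0)}$, formed with $K_0=0$. The usual symmetry shows that it suffices.

\medskip

{\bf Lemma 4.1.} {\it We have $NP_q(P,\chi^0)=GNP(d,e,p,0)$ if and only if $P_{e,p}(a_1,\dots,a_e)\neq0$.}

\medskip

{\it Proof.} The condition is necessary by Theorem 3.1, as $P_{e,p}$ divides $P_{d,e,p,0}$. If it holds, the two polygons share their first $\lfloor e/2\rfloor$ slopes, by Proposition 2.1. Now $L(P;T)$ has coefficients in $\Q(\zeta)$. Complex conjugation preserves their valuations, since $\Q(\zeta)$ has only one prime above $p$, and it replaces each reciprocal root $\alpha$ by $q/\alpha$. So the $e-1$ slopes of $L(P;T)$ are symmetric under $\lambda\mapsto1-\lambda$. The same is true of $GNP(d,e,p,0)$, which is attained over some finite field by Theorem 3.1. Hence all the slopes agree. \qed

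\subsection{The generic polygon and the Hasse polynomial.} The {\it concatenation} of convex polygons starting at the origin is the polygon obtained by listing all their slopes, with multiplicities, in increasing order.

\medskip

{\bf Definition 4.1.} {\it Let $GNP(d,e,p)$ be the concatenation of the $GNP(d,e,p,\kappa)$, and $HS(d,e,p)$ that of the $HS(d,e,p,\kappa)$, for $0\leq\kappa\leq d-1$. Set
$$P_{d,e,p}:=P_{e,p}\prod_\kappa P_{d,e,p,\kappa},$$
where $\kappa$ runs over representatives of the non zero orbits of multiplication by $p$ in $\Z/d\Z$.}

\medskip

These are Definitions 4.2 and 4.3 of \cite{bf2}, up to two misprints there. The factor $P_{e,p}$ is printed $P_{d,p}$, and the slopes in Definition 4.2 {\it ii)} lack the division by $\ell$ that appears in Definition 3.1 and in the proof of Theorem 4.1 of that paper.

\medskip

{\bf Theorem 4.1.} {\it Let $p>2e$ and $p\nmid d$. For every $P\in k[X]$ of degree $e$, the polygon $NP_q(P(x^d))$ lies on or above $GNP(d,e,p)$, and
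$$NP_q(P(x^d))=GNP(d,e,p)\iff P_{d,e,p}(a_1,\dots,a_e)\neq0.$$
For monic $P$, this condition defines a Zariski dense open subset of $\A^{e-1}_{\overline{\F}_p}$. Moreover $NP_q(P(x^d))$ lies on or above $HS(d,e,p)$. When $p\equiv1\pmod{de}$ these two polygons are equal for every $P$, with slopes $i/(de)$, $1\leq i\leq de-1$.}

\medskip

{\it Proof.} For a convex polygon $\Pi$ starting at the origin, with slopes $\lambda_1\leq\dots\leq\lambda_g$, consider the Legendre transform
$$\Pi^*(x):=\min_{0\leq n\leq g}\big(\Pi(n)-nx\big)=\sum_{i=1}^g\min(\lambda_i-x,0),\qquad x\in\mathbb{R}.$$
We have $\Pi(n)=\max_x(\Pi^*(x)+nx)$. So, for polygons of equal length, $\Pi_1\geq\Pi_2$ is equivalent to $\Pi_1^*\geq\Pi_2^*$. The transform of a concatenation is the sum of the transforms, and (\ref{fact}) gives
$$NP_q(P(x^d))^*-GNP(d,e,p)^*=\sum_{\kappa=0}^{d-1}\big(NP_q(P,\chi^\kappa)^*-GNP(d,e,p,\kappa)^*\big).$$
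Each term on the right is non negative by Theorem 3.1. This proves the lower bound, and shows that it is attained if and only if $NP_q(P,\chi^\kappa)=GNP(d,e,p,\kappa)$ for every $\kappa$. By Theorem 3.1 and Lemma 4.1, this means $P_{d,e,p}(a_1,\dots,a_e)\neq0$. Density follows from Lemma 3.1. The assertions on $HS(d,e,p)$ follow in the same way from the last assertion of Theorem 3.1, with $\mu_\kappa=\kappa/d$ when $p\equiv1\pmod d$. \qed

\end{document}
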